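# A short proof that Induced Graph Matching is fixed-parameter tractable on claw-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermelin, Mnich and van Leeuwen proved that, for every fixed connected graph $H$, finding $k$ disjoint and pairwise non-adjacent induced copies of $H$ in a claw-free graph is fixed-parameter tractable in $k$. Their proof rests on the Chudnovsky–Seymour structure theory. We give a short proof from first principles. It also yields a polynomial kernel for every fixed $H$, connected or not, which answers two of their questions.

## 1. Introduction

A graph is *claw-free* if no vertex has three pairwise non-adjacent neighbours. Let $kH$ be the disjoint union of $k$ copies of $H$. Given graphs $G,H$ and an integer $k\ge1$, **Induced Graph Matching** asks for a set $Z\subseteq V(G)$ with $G[Z]\cong kH$. We call such a set a *solution*. Throughout, $n=|V(G)|$ and $h=|V(H)|$, and $t\le h$ is the number of isomorphism classes of components of $H$.

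### Previous results

Hermelin, Mnich and van Leeuwen [6] proved that on claw-free graphs the problem is fixed-parameter tractable in $k$ for every fixed connected $H$. By a separate argument they gave a polynomial kernel for complete $H$. They asked whether the algorithm extends to disconnected $H$, and whether the kernel extends to non-complete $H$. The restriction to fixed $H$ is needed, since the case $k=1$ is W[1]-hard when parameterized by $h$ (see [6, Section 3.2]).

To my knowledge these are the best previous results, and the proof in [6] is the only previous proof. It uses the structure theory of Chudnovsky and Seymour [1] in the algorithmic form of [7], followed by a further refinement of that decomposition. It also needs recognition of and an algorithm for fuzzy circular-arc graphs, and a five-step colour-coding procedure. Other decompositions of claw-free graphs are known [4, 9], but they too have long proofs.

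### What is new

**Theorem 1.** *Given a claw-free graph $G$, any graph $H$ and an integer $k\geq 1$, one can compute in deterministic time $n^{O(h)}$ an induced subgraph of $G$ that has at most*
$$2^{O(h^3)}\,k^{13h(t+2)}$$
*vertices and contains a solution if $G$ does. Consequently, Induced Graph Matching on claw-free graphs can be solved in time $n^{O(h)}+(2k)^{O(h^4k)}$. For every fixed $H$, it is fixed-parameter tractable in $k$ and has a polynomial kernel.*

This contains the main theorem of [6] and answers both questions. We have not optimized the constants.

The proof uses no outside theorem. The main simplification is that the pieces of a claw-free graph need not be classified. It suffices that they are path-like and attached to one another through few cliques, and this has a direct proof (Section 2). Two exchange arguments then shrink each piece (Section 3) and the whole graph (Section 4).

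### Sources of ideas

Strips come from [1], and treating each strip separately according to its boundary behaviour is the strategy of [6]. Sorting vertices into "wings" relative to an independent set goes back to Minty [8]; see also [2, 9]. Fact (3) below appears in Nobili and Sassano [9]. Facts (7) and (8) are modelled on the lemma about splittable vertices in Schrijver's account of Minty's algorithm [10, Chapter 69]. Dynamic programming across boundaries of small independence number is standard; see [3]. Lemma 4 is the greedy rule of Fafianie and Kratsch [5]. We prove everything we use.

## 2. Strips and hubs

We write $u\sim v$ for adjacency and $N[v]$ for the closed neighbourhood of $v$. We write $\alpha(X)$ for the largest size of an independent subset of $X$. An edge *lies in* a set if both its ends do.

**Lemma 2.** *Given a claw-free graph $G$, one can compute in polynomial time a partition of $V(G)$ into sets called* strips*, and a family of cliques called* hubs*, such that:*

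* **(a)** *every edge between different strips lies in a hub;*
* **(b)** *every strip meets at most $12$ hubs;*
* **(c)** *every strip comes with a partition $W_1,\dots,W_m$ such that $\alpha(W_i)\le 6$ for all $i$, and $N[W_i]\subseteq W_{i-1}\cup W_i\cup W_{i+1}$ for $1<i<m$.*

The proof occupies the rest of this section. We use claw-freeness in the following form.

**(0)** *For every $v$ we have $\alpha(N[v])\le2$. In particular, $N[v]\setminus N[u]$ is a clique whenever $u\in N[v]$.*

### Step 1: a greedy independent set

Build an independent set $I$ by scanning the vertices in order of nondecreasing degree, adding each vertex that has no neighbour in $I$ so far. For $v\in V(G)$ and $a\in I$, define
$$S(v)=N[v]\cap I,\qquad P_a=\{u: S(u)=\{a\}\},\qquad T(v)=\{b\in I: N[v]\cap P_b\neq\emptyset\}.$$
Then $1\le |S(v)|\le 2$. Since $a\in P_a$ for each $a\in I$, we also have $S(v)\subseteq T(v)$.

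Call an edge $uv$ a *cross edge*, and its ends *cross neighbours*, if $S(u)\cap S(v)=\emptyset$. In that case the independent set $S(u)$ lies in the clique $N[u]\setminus N[v]$, so $|S(u)|=1$, and likewise $|S(v)|=1$. Thus the cross edges are exactly the edges between different sets $P_a$.

Note that $b\in T(v)\setminus S(v)$ if and only if $v$ has a cross neighbour in $P_b$. In particular, $T(v)=S(v)$ whenever $|S(v)|=2$. Let $C(v)$ be the set of vertices reachable from $v$ along cross edges, including $v$ itself.

**(1)** *If $uv$ and $vw$ are cross edges, then $w\in N[u]$.*

If $v\in P_a$, then $u$ and $w$ both lie in the clique $N[v]\setminus N[a]$.

**(2)** *$T$ is constant on $C(v)$.*

It suffices to show $T(v)\subseteq T(u)$ for every cross edge $uv$. If $b\in T(v)$, then $P_b$ contains $v$ or a cross neighbour of $v$. By (1), that vertex is in $N[u]$.

**(3)** *If $|T(v)|\ge3$, then $C(v)$ is a clique.*

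Let $u_0\dots u_\ell$ be a shortest path of cross edges between two distinct vertices of $C(v)$. By (1) and minimality, $S(u_i)=S(u_{i+2})$ for all $i\le \ell-2$. So the path lies in some $P_a\cup P_b$. By (2), $u_0$ has a cross neighbour $w\notin P_a\cup P_b$. Applying (1) repeatedly shows that $wu_1,\dots,wu_\ell$ are cross edges. One more application gives $u_0\sim u_\ell$.

**(4)** *If $T(v)=\{a\}$, then $N[v]=N[a]$.*

Here $v\in P_a$ has no cross neighbour, so $N[v]\subseteq N[a]$. Either $v=a$, or $v$ was rejected because $a$ had been chosen earlier. Hence $\deg v\geq\deg a$, and equality follows.

We call such a vertex $v$ a *twin* of $a$. This includes $a$ itself.

### Step 2: wings and bags

Let $R$ be the graph on $I$ in which two distinct vertices are adjacent if some $T(v)$ contains both. Among the vertices of degree exactly two in $R$, choose a maximal set $A$ that is independent in $R$. The only purpose of $A$ is to exclude one configuration in the proof of (7).

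Partition $V(G)$ into *wings* by the following rules, applied in order.

* **(i)** For each $a\in A$, the set $\{v: a\in T(v)\}$ is a wing. These sets are disjoint, because each $T(v)$ is a clique of $R$.
* **(ii)** Group the remaining vertices with $|T(v)|=2$ according to $T(v)$.
* **(iii)** Group the remaining vertices with $|T(v)|\ge3$ according to the pair $(S(v),C(v))$.
* **(iv)** Only the twins of vertices $a\in I\setminus A$ remain. Add all twins of $a$ to the wing of one non-twin vertex of $N[a]$. If there is no such vertex, they form a wing of their own.

The *bags* are the sets $N[a]$ for $a\in I\setminus A$, and the sets $C(v)$ for $v$ placed by rule (iii). By (2), a bag of the second kind contains only vertices placed by rule (iii).

**(5)** *Every wing $W$ meets at most two bags and has $\alpha(W)\le6$.*

Before rule (iv) is applied, the wings are as follows.

| Wing | Is contained in | Can meet only the bags |
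|---|---|---|
| (i), where $a$ has $R$-neighbours $b,c$ | $N[a]\cup N[b]\cup N[c]$ | $N[b],\ N[c]$ |
| (ii), where $T(v)=\{a,b\}$ | $N[a]\cup N[b]$ | $N[a],\ N[b]$ |
| (iii), where $S(v)=\{a\}$ | $N[a]$ | $N[a],\ C(v)$ |

Rule (iv) preserves the table, since a twin of $a$ lies in no bag but $N[a]$ and joins a wing that already meets $N[a]$. A wing consisting only of twins is a clique and meets one bag. The bound on $\alpha(W)$ now follows from (0).

**(6)** *Every edge $uv$ between different wings lies in a bag.*

If $uv$ is not a cross edge, then $u,v\in N[a]$ for some $a\in I$. Rule (i) forces $a\notin A$, so $N[a]$ is a bag. If $uv$ is a cross edge, then $T(u)=T(v)$, and this set has at least two elements. So only rule (iii) can separate $u$ from $v$, and $uv$ lies in the bag $C(v)$.

### Step 3: the edges inside a bag

**(7)** *Let $a\in I\setminus A$, and let $x\in N[a]$ not be a twin. The neighbours of $x$ that lie in $N[a]$ but outside the wing of $x$ form a clique.*

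Suppose that two such neighbours $y,z$ are non-adjacent. Neither belongs to $C(x)$, since all vertices of $C(x)\cap N[a]$ have the same $S$, $T$ and $C$ as $x$, and hence the same wing.

For each $b\in T(x)\setminus\{a\}$, choose a neighbour $x_b\in P_b$ of $x$, taking $x_b=b$ if possible. Then $x_b\notin N[a]$, and

$$\text{every neighbour } u\in N[a] \text{ of } x_b \text{ satisfies } S(u)=\{a,b\} \text{ or } u\in C(x). \tag{$*$}$$

Indeed, if $b\notin S(u)$, then $x_b\ne b$, so also $b\notin S(x)$. Both $ux_b$ and $x_bx$ are then cross edges.

By (0) at $x$, the vertex $x_b$ is adjacent to $y$ or $z$. So by $(*)$, for every $b\in T(x)\setminus\{a\}$, one of $S(y),S(z)$ equals $\{a,b\}$. If $|T(x)|=2$, this gives $T(x)=T(y)$ or $T(x)=T(z)$, which puts $y$ or $z$ in the wing of $x$. The only remaining possibility is
$$S(x)=\{a\},\quad T(x)=\{a,b,c\},\quad S(y)=T(y)=\{a,b\},\quad S(z)=T(z)=\{a,c\}.$$

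Since $y$ and $z$ are outside the wing of $x$, neither $b$ nor $c$ is in $A$. By maximality of $A$, the vertex $a$ has a third neighbour $d$ in $R$. Choose $w$ with $a,d\in T(w)$. We may assume $w\in N[a]$, since otherwise (2) lets us replace $w$ by a cross neighbour in $P_a$. Let $w_d\in P_d$ be a neighbour of $w$.

The vertex $d$ belongs to $T(w)$ but to none of $T(x),T(y),T(z)$. Hence $w\notin C(x)\cup\{y,z\}$ and $b,c\notin S(w)$, and $w_d$ is adjacent to neither $y$ nor $z$. Now apply (0) four times.

* The triple $\{w,y,z\}\subseteq N[a]$ shows that $w$ is adjacent to $y$ or $z$. By symmetry, say $w\sim y$.
* The triple $\{b,w,x\}\subseteq N[y]$ gives $w\sim x$, since $b$ is adjacent to neither $w$ nor $x$.
* The triple $\{x_b,w,z\}\subseteq N[x]$ gives $w\sim z$, since by $(*)$ the vertex $x_b$ is adjacent to neither $w$ nor $z$.
* The triple $\{w_d,y,z\}\subseteq N[w]$ is independent, a contradiction.

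This proves (7). Call a bag *big* if it meets at least three wings, and *small* otherwise.

**(8)** *Every big bag contains at most six cliques that together cover all its edges between different wings.*

A bag $C(v)$ is itself a clique by (3). So consider a big bag $N[a]$. By rule (iv), we can choose three non-twin vertices of $N[a]$ from three different wings. For each chosen vertex $x$, split the vertices of $N[a]$ outside the wing of $x$ into the neighbours and the non-neighbours of $x$. These two sets are cliques, by (7) and (0) respectively. Add all twins of $a$ to both. By (4) they remain cliques, and we have six in all.

Let $uv$ be an edge in $N[a]$ between different wings. Take a chosen vertex $x$ whose wing contains neither $u$ nor $v$. If $u$ or $v$ is a twin, it belongs to both cliques of $x$, so one of them contains $uv$. Otherwise (7), applied at $u$ and at $v$, shows that $u\sim x$ if and only if $v\sim x$. Again one of the two cliques of $x$ contains $uv$.

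### Step 4: the strips

The *hubs* are the cliques given by (8). Join two wings if they meet a common small bag. By (5), the resulting graph on the wings has maximum degree at most two. Each of its components is therefore a path or a cycle $W_1,\dots,W_m$, and we declare $W_1\cup\dots\cup W_m$ to be a *strip*.

By (6), an edge between different strips lies in a bag. That bag must be big, so (8) gives (a).

For $1<i<m$, the wing $W_i$ shares one small bag with $W_{i-1}$ and another with $W_{i+1}$, so it meets no further bag. Together with (5) and (6), this gives (c).

It also shows that only $W_1$ and $W_m$ can meet big bags. If $m\geq2$, each of these two wings already meets a small bag. So in all cases the strip meets at most two big bags, which gives (b).

Every construction above takes polynomial time. This proves Lemma 2. ∎

## 3. Shrinking each strip

We may assume $hk\le n$, since otherwise there is no solution. Fix strips and hubs as in Lemma 2.

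**Lemma 3.** *In time $n^{O(h)}$ one can compute a set $V_1\subseteq V(G)$ that has at most $s=2^{O(h^2)}k^{t+1}$ vertices in each strip and contains a solution if $G$ does.*

*Proof.* Let $U\subseteq V(G)$. Call $X,X'\subseteq U$ *$U$-equivalent* if there is an isomorphism $\varphi:G[X]\to G[X']$ with
$$N(\varphi(v))\setminus U=N(v)\setminus U\quad\text{for all } v\in X.$$
If $Z$ is a solution, then replacing $Z\cap U$ by a $U$-equivalent set gives another solution.

Call a component of $G[X]$ *open* if it has a neighbour outside $U$, and *closed* otherwise. Call $X$ *$U$-admissible* if $|X|\le hk$, all components of $G[X]$ have at most $h$ vertices, and each closed component is isomorphic to a component of $H$. For every solution $Z$, the set $Z\cap U$ is $U$-admissible.

*The procedure.* For a strip $W_1\cup\dots\cup W_m$, put $U_i=W_1\cup\dots\cup W_i$ and $\mathcal F_0=\{\emptyset\}$. For $i=1,\dots,m$, list all $U_i$-admissible sets of the form
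$$X\cup Y,\qquad X\in\mathcal F_{i-1},\quad Y\subseteq W_i,\quad |Y|\le 6h.$$
Form $\mathcal F_i$ by keeping one set from each $U_i$-equivalence class that occurs in the list. Let $V_1$ be the union, over all strips, of the sets in $\mathcal F_m$.

*Correctness.* Take a solution $Z$ and a strip. Since $\alpha(W_i)\le6$, at most six components of $G[Z]$ meet $W_i$, so $|Z\cap W_i|\le6h$. Thus if $Z\cap U_{i-1}\in\mathcal F_{i-1}$, then $Z\cap U_i$ is listed, and we can replace it by its representative in $\mathcal F_i$. Doing this for $i=1,\dots,m$ moves the part of $Z$ in this strip into $V_1$ and changes nothing outside the strip. Repeating this for every strip gives a solution inside $V_1$.

*Time.* By (c), only vertices of $W_1\cup W_i$ can have neighbours outside $U_i$. Since $\alpha(W_1\cup W_i)\le12$, an admissible set has at most $12$ open components, with at most $12h$ vertices in total. Its equivalence class is determined by these vertices and by the number of closed components of each of the $t$ isomorphism types. Hence
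$$|\mathcal F_i|\le(n+1)^{12h+t}=n^{O(h)}.$$
Admissibility can be tested by brute force in time $n^{O(h)}$. So can equivalence: compare the $t$ counts and try all bijections between the open parts.

*Size.* By (a), for $v\in U_m$ the set $N(v)\setminus U_m$ is determined by the set of hubs containing $v$. Label $v$ with this set of hubs. By (b), at most $2^{12}$ labels occur in the strip. The class of a $U_m$-admissible set is therefore determined by the isomorphism type of a labelled graph on at most $12h$ vertices, together with $t$ counts between $0$ and $hk$. So $\mathcal F_m$ has at most $2^{O(h^2)}(hk+1)^t$ members, each of size at most $hk$. As $t\le h$, the stated bound follows. ∎

## 4. Shrinking the graph

Once the strips are small, non-adjacency can be expressed as disjointness of small sets. This lets us use a standard tool from set packing.

**Lemma 4** (cf. [5])**.** *Let $\mathcal E$ be a family of sets of size at most $r$, and let $q\ge0$ be an integer. In time $2^r$ times a polynomial in the input size, one can find $\mathcal E'\subseteq\mathcal E$ with $|\mathcal E'|\le(q+1)^r$ and the following property. Every set $B$ with $|B|\le q$ that is disjoint from a member of $\mathcal E$ is also disjoint from a member of $\mathcal E'$.*

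*Proof.* Scan $\mathcal E$, adding each member to $\mathcal E'$ unless this would violate the following invariant: every set $D$ is contained in at most $(q+1)^{r-|D|}$ members of $\mathcal E'$. Only subsets $D$ of the current member need to be checked. The case $D=\emptyset$ gives the size bound.

Suppose that $B$ is disjoint from a rejected member $E$. Some $D\subseteq E$ is contained in exactly $(q+1)^{r-|D|}$ members of $\mathcal E'$. Each element of $B$ lies outside $D$, so it belongs to at most $(q+1)^{r-|D|-1}$ of those members. Since $|B|\le q$, one of them avoids $B$. ∎

**Proof of Theorem 1.** Compute $V_1$ by Lemma 3. For $Y\subseteq V_1$, define two sets whose elements are vertices and hubs:
$$\widehat Y=Y\cup\{K: K\text{ is a hub meeting }Y\},$$
$$B(Y)=\widehat Y\cup\{v\in V_1: v\text{ has a neighbour in }Y\text{ that lies in the strip of }v\}.$$
By (b) and Lemma 3, we have $|\widehat Y|\le13|Y|$ and $|B(Y)|\le(s+12)|Y|$. Hubs are cliques, and they cover all edges between different strips. Therefore, for $X,Y\subseteq V_1$,

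$$\widehat Y\cap B(X)=\emptyset\iff X\text{ and }Y\text{ are disjoint and no edge joins them.}\tag{9}$$

Put $r=13h$ and $q=hk(s+12)$. For each of the $t$ isomorphism types $J$ of components of $H$, apply Lemma 4 to the family
$$\{\widehat Y: Y\subseteq V_1,\ G[Y]\cong J\}.$$
Call $Y$ *kept* if $\widehat Y$ is retained, and let $V_2$ be the union of the kept sets. This takes time $n^{O(h)}$, and
$$|V_2|\le th(q+1)^{13h}\le 2^{O(h^3)}k^{13h(t+2)}.$$

Suppose that $G$ has a solution. By Lemma 3 it has a solution $Z\subseteq V_1$. Let $Y$ be the vertex set of a component of $G[Z]$. By (9), $\widehat Y$ is disjoint from $B(Z\setminus Y)$, which has at most $q$ elements. Lemma 4 gives a kept set $Y'$ with $G[Y']\cong G[Y]$ and $\widehat{Y'}\cap B(Z\setminus Y)=\emptyset$. By (9) again, $(Z\setminus Y)\cup Y'$ is a solution. Replacing each component in turn gives a solution inside $V_2$. So $G[V_2]$ is the required subgraph, and it is claw-free because it is an induced subgraph of $G$.

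Finally, we decide the instance by trying all maps from $V(kH)$ to $V_2$. There are $|V_2|^{hk}\le(2k)^{O(h^4k)}$ of them. ∎
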